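\documentclass[pra,twocolumn,floatfix,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,hyperref}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ns}{n_{\text{s}}}
\newcommand{\vr}{\vec{r}}
\newcommand{\vy}{\vec{y}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\wick}[1]{{:}#1{:}}

\begin{document}
\title{Full counting statistics of the interference contrast from trapped\\
two-dimensional Bose gases in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the distribution of the interference contrast of two independent,
trapped two-dimensional Bose gases throughout the superfluid regime, within the
hydrodynamic theory of phase fluctuations. The known analytical result for a
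trap requires a visibility close to one, which means $s=\eta\log(R/\xi)\ll1$
for a cloud of radius $R$, healing length $\xi$ and central exponent $\eta$. We
remove this restriction and classify all limits $R/\xi\to\infty$. At fixed
temperature, the contrast is produced by a central window of radius $R/\sqrt s$.
It converges with all its moments to a universal law which, in a harmonic trap,
depends only on $\eta$ and the aspect ratio. At low temperature we find a
one-parameter family of laws that connects the known result at $s=0$ to a new
one at $s=\infty$. The latter is given by explicit determinants for an isotropic
trap, where its variance is five times smaller than at $s=0$. We also obtain
the relation to the statistics of the condensate number at finite temperature.
\end{abstract}

\maketitle

\section{Introduction}

When two independent Bose gases overlap after release from their traps, the
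contrast of the fringes changes from shot to shot. Its distribution contains
phase correlations of all orders \cite{polk2006}, and in one dimension it has
been both calculated \cite{grit2006,imam2008} and measured \cite{hoff2008}.
Interference also gives access to two-dimensional gases below the
Berezinskii-Kosterlitz-Thouless (BKT) transition \cite{hadz2006}, whose
coherence decays with the exponent $\eta=1/\ns\lambda_T^2$. Here $\ns$ is the
superfluid density and $\lambda_T$ the thermal wavelength. Rath and Zwerger
\cite{rath2010} derived contrast distributions for homogeneous and harmonically
trapped 2d samples and related them to the statistics of the condensate number.
Their analytical results require a visibility close to one, or
\begin{equation}
 s\equiv\eta\log(R/\xi)\ll1\ ,
 \label{eq:s}
\end{equation}
where $R$ is the size of the cloud and $\xi$ the healing length. Outside this
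regime they sampled the distribution numerically. At any fixed temperature,
condition \eqref{eq:s} fails for large clouds.

For homogeneous samples, much is known beyond \eqref{eq:s}. The low temperature
law is that of the magnetization of the XY model \cite{bram2001}, and it has
recently been measured in a box trap \cite{bere2026}. Its temperature dependence
was studied in Refs.~\cite{mack2005,bank2005}, and its limit at fixed $\eta$ is
described by imaginary multiplicative chaos \cite{junn2020}. For traps, the
analytical work that we know of beyond \eqref{eq:s} concerns the two-point
function \cite{crec2011,cecc2013,boet2016}. The closest to ours is that of
Boettcher and Holzmann \cite{boet2016}, who calculated this function for a
Thomas-Fermi profile and described it by a position-dependent exponent.

Here we obtain the full distribution in a trap without assuming that either $s$
or $\eta$ is small. We work with the phase action of Ref.~\cite{rath2010} in its
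classical regime and make no further approximation. Since coherence is lost
faster where $\ns$ is smaller, the signal of a large cloud comes from its
center. We show that this leads to a universal distribution at every fixed
temperature, independent of the boundary and of the outer density profile. At
low temperature, a family of distributions labeled by $s$ connects it to the
result of Ref.~\cite{rath2010}. Together, these cases cover every way of taking
$R/\xi\to\infty$ (Table~\ref{tab:limits}). The changes are large. In an
isotropic harmonic trap, the variance of the scaled low temperature distribution
is $2.813$ at $s=0$ \cite{rath2010}, whereas at $s=\infty$ it is
$\pi^2/12-\Li_2(1/4)\simeq0.555$.

The paper proceeds as follows. Section~\ref{sec:model} defines the model and
gives two estimates for its correlations. Section~\ref{sec:finite} treats fixed
temperature and the connection with the condensate number.
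Section~\ref{sec:low} treats low temperature at arbitrary $s$, and
Sec.~\ref{sec:harm} evaluates the results for harmonic traps. Two properties of
the phase covariance are proved in the appendices.

\section{Interference statistics in a trap}
\label{sec:model}

\subsection{Model}

We set $\hbar=k_{\text B}=R=1$. Each gas occupies a bounded, connected open
region $D$ containing the origin. We write $\rho(\vr)=\ns(\vr)/\ns(0)$ for the
stiffness profile and $\nu(\vr)=\bar n(\vr)/N$ for the normalized density. From
now on, $\eta=mT/2\pi\ns(0)$ is the exponent at the center, and
$s=\eta\log(1/\xi)$.

Neglecting density fluctuations and shot noise, the visibility is
\cite{rath2010}
\begin{equation}
 \V=\Big|\int_{D_\xi}\d^2r\,\nu(\vr)\,e^{i\phi_\xi(\vr)}\Big|\ .
 \label{eq:V}
\end{equation}
The relative phase $\phi$ has the Gaussian weight
$\exp[-\int\rho|\nabla\phi|^2/8\pi\eta]$ with free boundary conditions. As an
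ultraviolet cutoff, we let $\phi_\xi(\vr)$ be the average of $\phi$ over the
circle of radius $\xi$ around $\vr$. The region $D_\xi$ is $D$ without a rim of
width $2\xi$.

Put $\phi=\sqrt{2\eta}\,X$. For any charge distribution $g$ with $\int g=0$,
\begin{equation}
 \Var\!\int\! gX=\sup_f\Big[2\!\int\! gf
 -\frac1{2\pi}\!\int_D\!\rho|\nabla f|^2\Big]\ ,
 \label{eq:var}
\end{equation}
where $f$ runs over Lipschitz functions. The field $X$ is defined up to a
constant, which drops out of $\V$. We fix it by setting the average of $X$ over
some disk to zero, and call the resulting covariance $K(\vr,\vr')$.

We assume the following about the trap.

(A1) The profile $\rho$ is positive and twice continuously differentiable in
$D$. The density $\nu\ge0$ is bounded and continuous, and $\nu(0)>0$.

(A2) The stiffness has a single maximum at the origin, with
\begin{equation}
 \frac1{\rho(\vr)}=1+U(\vr)+o(r^\alpha)\ ,\qquad
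 \frac1{\rho(\vr)}\ge1+c\,r^\alpha\ .
 \label{eq:U}
\end{equation}
The first relation holds as $r\to0$, and the second in all of $D$ for some
$c>0$. The function $U$ is continuous, positive away from the origin and
homogeneous of degree $\alpha\ge2$. Harmonic traps have $\alpha=2$.

(A3) $K\in L^{p_0}(D\times D)$ for some $p_0>2$.

The last condition is needed only in Sec.~\ref{sec:low}.
Appendix~\ref{app:edge} proves it for Thomas-Fermi profiles of any aspect ratio,
although $\rho$ vanishes at their edge.

We let $\xi\to0$ and allow $\eta$ to depend on $\xi$, with
$0<\eta\le\eta_{\max}<1$. This includes the superfluid range $\eta<1/4$. Every
such sequence has a subsequence of one of the three types in
Table~\ref{tab:limits}. Constants $C$ are independent of $\xi$, $\eta$ and the
order of the correlation function.

\begin{table}[b]
\centering
\begin{tabular}{l|l|l}
Limit & Variable & Limit law\\ \hline\hline
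$\eta\to\eta_*>0$ & $\V/A$ & Eqs.~\eqref{eq:Zn}, \eqref{eq:Xi}\\
$\eta\to0$, $s\to s_*<\infty$ & $u$ & Eqs.~\eqref{eq:Q}, \eqref{eq:ws}\\
$\eta\to0$, $s\to\infty$ & $u$ & Eqs.~\eqref{eq:Q}, \eqref{eq:winf}
\end{tabular}
\caption{The thermodynamic limits of the contrast distribution. The amplitude
$A$ is defined in Eq.~\eqref{eq:A}, and
$u=(1-\V^2/\langle\V^2\rangle)/2\eta$.}
\label{tab:limits}
\end{table}

\subsection{Phase correlations}

Near any point of $D$, the covariance has the form
\begin{equation}
 K(\vr,\vr')=-\frac{\log|\vr-\vr'|}{\sqrt{\rho(\vr)\rho(\vr')}}+h(\vr,\vr')
 \label{eq:K}
\end{equation}
with continuous $h$. This structure is known from
Refs.~\cite{boet2016,brun2018}; Appendix~\ref{app:green} proves it under our
assumptions. Since $\rho^{-1/2}$ is locally Lipschitz, the covariance of $X_\xi$
is given by the same expression, up to a locally uniform $o(1)$, with the
logarithm replaced by its double circle average $L_\xi(\vr-\vr')$. One has
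$L_\xi(0)=\log\xi$, $L_\xi(\vr)=\log r$ for $r\ge2\xi$, and
$0\le L_\xi(\vr)-\log\max(\xi,r)\le\log2$.

Equation \eqref{eq:K} suggests that the point $\vr$ contributes to $\V$ with
weight $e^{-s/\rho(\vr)}\simeq e^{-s}e^{-sU(\vr)}$. For large $s$ we therefore
introduce
\begin{equation}
 \ell=s^{-1/\alpha}\ ,\qquad \vr=\ell\vy\ .
\end{equation}
Fix $b>0$ such that \eqref{eq:K} holds in a neighborhood of the disk
$r\le2b$. Let $B$ be the centered disk of radius $b\ell$, and let $\tilde X$ and
$\tilde\phi$ be $X_\xi$ and $\phi_\xi$ minus the averages of $X$ and $\phi$
over $B$.

We also need a bound that holds in the entire cloud. It follows by the trial
function method of McBryan and Spencer \cite{mcbr1977}. Take $s\ge1$, points
$\vr_1,\dots,\vr_M\in D_\xi$ and signs $q_j=\pm1$. Define
\begin{equation*}
 \delta_j=\min\Big\{1,\tfrac12\min_{k\ne j}|\vy_j-\vy_k|\Big\}\ ,
\end{equation*}
$d_j=\ell\delta_j$ and $a_j=1+c\,r_j^\alpha$. In Eq.~\eqref{eq:var} choose
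\begin{equation}
 f(\vr)=\sum_jq_ja_j\log_+\frac{d_j}{\max(\xi,|\vr-\vr_j|)}\ ,
\end{equation}
where $\log_+=\max(\log,0)$. The terms are supported in disjoint disks of radii
$d_j$, and they vanish if $d_j\le\xi$. This has three consequences.

First, the circle average of $f$ at $\vr_j$ is $q_ja_j\log_+(d_j/\xi)$. Second,
Eq.~\eqref{eq:U} gives $\rho(\vr)\le1/a_j+C|\vr-\vr_j|$ in the $j$th disk, so
that
\begin{equation*}
 \frac1{2\pi}\int_D\rho|\nabla f|^2\le\sum_ja_j\log_+(d_j/\xi)+CM\ .
\end{equation*}
Third, the disks that meet $B$ lie within the radius $(b+2)\ell$. The average of
$|f|$ over $B$ is thus at most $C\ell^{-2}\sum d_j^2\le C$, where the sum runs
over these disks. Altogether,
\begin{equation}
 \Var\sum_jq_j\tilde X(\vr_j)\ge\sum_ja_j\log(d_j/\xi)-CM\ .
\end{equation}
For small $\xi$ we have $\log(\ell/\xi)\ge\frac12\log(1/\xi)$, and hence
$(\xi/\ell)^{\eta cr_j^\alpha}\le e^{-cy_j^\alpha/2}$. Using
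$\langle e^{i\sqrt{2\eta}Y}\rangle=e^{-\eta\Var Y}$ for centered Gaussian $Y$,
we arrive at
\begin{equation}
 \Big(\frac\ell\xi\Big)^{M\eta}
 \big\langle e^{i\sum_jq_j\tilde\phi(\vr_j)}\big\rangle
 \le C^M\prod_{j=1}^Me^{-cy_j^\alpha/2}\,\delta_j^{-\gamma}\ .
 \label{eq:bound}
\end{equation}
Here $\gamma=\eta\sup_D(1+cr^\alpha)$. By decreasing $c$, we keep $\gamma$ below
a fixed constant smaller than one.

\section{Interference contrast at finite temperature}
\label{sec:finite}

\subsection{Limit distribution}

Let $\eta\to\eta_*>0$, so that $s\to\infty$ and $\ell\to0$. The moment
$\langle\V^{2n}\rangle$ is the integral of
$\prod_j\nu(\vr_j)\langle e^{i\sum_jq_j\phi_\xi(\vr_j)}\rangle$ over $n$
positive and $n$ negative charges. For fixed, distinct $\vy_j$,
Eq.~\eqref{eq:K} gives
\begin{multline}
 \Var\sum_jq_jX_\xi(\vr_j)=\sum_j\frac{\log(1/\xi)}{\rho_j}
 +\sum_{j,k}q_jq_kh(\vr_j,\vr_k)\\
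 -\sum_{j\ne k}q_jq_k\frac{\log(\ell|\vy_j-\vy_k|)}{\sqrt{\rho_j\rho_k}}+o(1)\ ,
 \label{eq:varsum}
\end{multline}
with $\rho_j=\rho(\vr_j)$. After multiplication by $\eta$, each term of the
first sum equals $s+U(\vy_j)+o(1)$. The second sum tends to
$h(0,0)(\sum_jq_j)^2=0$. In the third, replacing $\rho_j$ by one causes an error
$O(s^{-1}\log s)$, and $\sum_{j\ne k}q_jq_k=-2n$. Therefore
\begin{equation*}
 \Big(\frac\ell\xi\Big)^{2n\eta}\big\langle e^{i\sum q_j\phi_\xi(\vr_j)}\big\rangle
 \to\prod_je^{-U(\vy_j)}\prod_{j<k}|\vy_j-\vy_k|^{2\eta_*q_jq_k}.
\end{equation*}

To exchange limit and integration, we show that the right-hand side of
\eqref{eq:bound} is integrable. We use the counting of nearest-neighbor graphs
familiar from the Coulomb gas \cite{guns1977,junn2020}. Let
$\d\mu=e^{-cy^\alpha/2}\d^2y$ and $F(\vy)=1+(2/y)^\gamma$. Then
$\delta_j^{-\gamma}\le\sum_{k\ne j}F(\vy_j-\vy_k)$.

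Expanding the product over $j$ gives fewer than $(2n)^{2n}$ terms. Each is a
graph whose components consist of one cycle with attached trees. The trees are
integrated leaf by leaf, using $\sup_{\vy}\int F(\vy-\vy')\d\mu(\vy')\le C$. A
cycle of length $k\ge2$ gives $\Tr F^k\le\|F\|_{\text{HS}}^k$ on $L^2(\mu)$, and
this Hilbert-Schmidt norm is finite because $\gamma<1$. The integral is
thus at most $(Cn)^{2n}$.

Dominated convergence now applies. With the amplitude
\begin{equation}
 A=\nu(0)\,\ell^2(\xi/\ell)^\eta=\nu(0)\,e^{-s}s^{-(2-\eta)/\alpha}\ ,
 \label{eq:A}
\end{equation}
we find $\langle(\V/A)^{2n}\rangle\to Z_n$ for every $n$, where
\begin{equation}
 Z_n=\int\prod_{j=1}^{2n}\d^2y_j\,e^{-U(\vy_j)}
 \prod_{j<k}|\vy_j-\vy_k|^{2\eta_*q_jq_k}\ .
 \label{eq:Zn}
\end{equation}
All integrals extend over the entire plane.

These moments determine a unique law. Indeed, the graph estimate holds equally
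for any exponent $\gamma'\in(\gamma,1)$. H\"older's inequality then improves it
to $Z_n\le C^nn^{2n\gamma/\gamma'}$, so the series below is entire in $z$. It
follows that $\V/A$ converges in distribution to the variable $W\ge0$ defined by
\begin{equation}
 \Xi(z)\equiv\langle I_0(2zW)\rangle=\sum_{n=0}^\infty\frac{z^{2n}}{(n!)^2}Z_n\ ,
 \label{eq:Xi}
\end{equation}
where $I_0$ is a modified Bessel function. At its points of continuity, the
distribution function is
$P(W<x)=x\int_0^\infty\d t\,J_1(xt)\,\Xi(it/2)$.

Coulomb gas representations of contrast moments go back to
Refs.~\cite{polk2006,grit2006}. What Eq.~\eqref{eq:Zn} adds is that the
inhomogeneous problem reduces to a plasma with \emph{constant} coupling in the
infinite plane. The trap survives only as the potential $U$, which acts equally
on both species. In the language of Ref.~\cite{junn2020}, $W$ is the modulus of
the imaginary chaos integrated against $e^{-U}$.

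\subsection{Universality and absence of self-averaging}

The law of $W$ does not depend on $D$, on $\nu$, or on $\rho$ away from the
origin. Multiplying $U$ by a constant only rescales $W$. A Thomas-Fermi cloud
and a box with an arbitrarily weak harmonic variation of $\ns$ therefore have
the same limit law for $\V^2/\langle\V^2\rangle$, if $\eta_*$ and the aspect
ratio of $U$ agree.

The result also tolerates disorder in the outer part of the cloud. Multiply
$e^{i\phi_\xi}$ by a random factor $\Theta(\vr)$ that is independent of $X$ and
obeys $|\Theta|\le1$. Suppose that
$\Theta(\ell\vy)\Theta^*(\ell\vy')\to1$ in probability for all $\vy,\vy'$. Then
neither the bound \eqref{eq:bound} on the modulus nor the pointwise limit
changes, so Eq.~\eqref{eq:Zn} still holds. Vortices outside a fixed central disk
give such a factor, provided their flow has bounded kinetic energy inside it.
Their phase $\theta$ decouples from the spin waves for a quadratic energy, and
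it solves $\nabla\cdot\rho\nabla\theta=0$ near the origin. It thus varies by
$O(\ell)$ across the window.

The contrast is never self-averaging. Write the Coulomb factor in $Z_2$, with
positive charges at $\vy_1,\vy_2$ and negative ones at $\vy_1',\vy_2'$, as
$|\vy_1-\vy_1'|^{-2\eta_*}|\vy_2-\vy_2'|^{-2\eta_*}t^{2\eta_*}$, where
\begin{equation*}
 t=\frac{|\vy_1-\vy_2||\vy_1'-\vy_2'|}{|\vy_1-\vy_2'||\vy_1'-\vy_2|}\ .
\end{equation*}
Exchanging $\vy_2$ and $\vy_2'$ inverts $t$ and leaves the rest unchanged. Hence
\begin{equation}
 \frac{\langle\V^4\rangle}{\langle\V^2\rangle^2}\to\frac{Z_2}{Z_1^2}
 =\big\langle\cosh(2\eta_*\log t)\big\rangle_{\text{d}}>1\ ,
\end{equation}
where the average is over two independent dipoles, each weighted by the
integrand of $Z_1$.

\subsection{Relation to the condensate number}

In Ref.~\cite{rath2010}, the condensate number $N_0$ is the occupation of the
constant mode. In the present model,
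\begin{equation}
 \frac{N_0}N=\Big|\int\d^2r\,\sqrt{\nu/|D|}\;e^{i\varphi_\xi}\Big|^2\ ,
\end{equation}
where the phase $\varphi$ of a single gas has the law of $\sqrt\eta\,X$. This is
the square of \eqref{eq:V} with $\eta\to\eta/2$ and another density, so
Eq.~\eqref{eq:Zn} applies. The two windows have different widths, but this only
rescales $W$. In the thermodynamic limit, therefore,
\begin{equation}
 \frac{N_0}{\langle N_0\rangle}\bigg|_{\eta}\quad\text{and}\quad
 \frac{\V^2}{\langle\V^2\rangle}\bigg|_{\eta/2}
 \label{eq:N0}
\end{equation}
have the same distribution. The factor of two between relative and single
phase variances is standard \cite{imam2008,bere2026}; Eq.~\eqref{eq:N0} shows
that it is the only difference left in a large trap.

The relation $\V=N_0/N$, obtained in Ref.~\cite{rath2010} for homogeneous
condensates, does not extend to this regime. By Eq.~\eqref{eq:A}, the ratio
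$\langle\V\rangle/\langle N_0/N\rangle$ grows like $s^{2/\alpha}$.

\section{Interference contrast at low temperature}
\label{sec:low}

\subsection{Expansion at arbitrary visibility}

Now let $\eta\to0$. We put $\ell=1$ if $s$ stays bounded, and keep
$\ell=s^{-1/\alpha}$ otherwise. Let $\tilde K(\vy,\vy')$ be the covariance of
$\tilde X(\ell\vy)$. One cannot expand $e^{i\tilde\phi}$ around one, because the
variance of $\tilde\phi$ is of order $s$. We first extract the Debye-Waller
factor by Wick ordering,
$e^{i\tilde\phi}=e^{-\eta\tilde K(\vy,\vy)}\wick{e^{i\tilde\phi}}$.

Define $\V_0$ and a probability density $w_\xi$ by
\begin{equation}
 \V_0\,w_\xi(\vy)=\ell^2\nu(\ell\vy)\,e^{-\eta\tilde K(\vy,\vy)}
 \label{eq:wxi}
\end{equation}
for $\ell\vy\in D_\xi$, and $w_\xi=0$ elsewhere. Then $\V=\V_0|1+z|$ exactly,
with $z=\sum_{k\ge1}z_k$ and
\begin{equation}
 z_k=\frac{(i\sqrt{2\eta})^k}{k!}\int w_\xi\,\wick{\tilde X^k}\ .
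\end{equation}
By Wick's theorem, the $z_k$ are orthogonal and
$\langle|z_k|^2\rangle=(2\eta)^k\iint w_\xi w_\xi\tilde K^k/k!$.

In the next two subsections we verify three properties:

(i) $w_\xi$ converges in $L^1$ to a probability density $w$;

(ii) $\tilde K$ converges locally in measure to a kernel $K_\infty$;

(iii) for some $p\in(2,3]$,
\begin{equation}
 \iint w_\xi(\vy)w_\xi(\vy')\,|\tilde K|^pe^{2\eta|\tilde K|}\le C\ .
 \label{eq:iii}
\end{equation}

Property (iii) gives $\langle|z_1|^2\rangle=O(\eta)$ and
$\langle|z_2|^2\rangle=O(\eta^2)$. Since $\sum_{k\ge3}x^k/k!\le x^pe^x$ for
$x\ge0$, all remaining terms together have mean square $O(\eta^p)$. As $z_1$ is
imaginary and $z_2$ is real,
\begin{equation}
 \frac{\V^2}{\V_0^2}=1-2\eta\Big[\int w_\xi\wick{\tilde X^2}
 -\Big(\int w_\xi\tilde X\Big)^2\Big]+o(\eta)\ .
\end{equation}
The error term is small in mean absolute value: it is
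$O(\eta^{p/2}+\eta^{3/2})$.

Let $P_\xi$ project onto the orthogonal complement of $\sqrt{w_\xi}$. Up to a
constant, the bracket equals $\|P_\xi\sqrt{w_\xi}\tilde X\|^2$. This is a sum of
squared independent normal variables, weighted by the eigenvalues of
$\K_\xi=P_\xi\sqrt{w_\xi}\tilde K\sqrt{w_\xi}P_\xi$.

By \eqref{eq:iii} and H\"older's inequality, the integral of
$w_\xi w_\xi\tilde K^2$ over any set $E$ is at most
$C(\iint_Ew_\xi w_\xi)^{1-2/p}$. Together with (i) and (ii), Vitali's theorem
shows that $\sqrt{w_\xi}\tilde K\sqrt{w_\xi}$ converges in $L^2$. The projectors
converge in norm by (i). Thus $\K_\xi$ converges in Hilbert-Schmidt norm to
$\K=P\sqrt wK_\infty\sqrt wP$, and its ordered eigenvalues converge in $\ell^2$
to the eigenvalues $\kappa_j\ge0$ of $\K$. We conclude that $\V/\V_0\to1$ in
probability and that, in distribution,
\begin{equation}
 u\equiv\frac1{2\eta}\Big(1-\frac{\V^2}{\langle\V^2\rangle}\Big)
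 \to Q=\sum_j\kappa_j(t_j^2-1)\ ,
 \label{eq:Q}
\end{equation}
with independent standard normal variables $t_j$.

Terms of the form $a(\vy)+a(\vy')$ in $K_\infty$ are removed by $P$. The
cumulants of $Q$ of order $k\ge2$ are $2^{k-1}(k-1)!\Tr\K^k$, so $Q$ is not
Gaussian. It is unimodal, because it is a limit of sums of independent shifted
gamma variables. Such limits are self-decomposable, and every self-decomposable
law on the line is unimodal \cite{yama1978}.

\subsection{Crossover regime}

Let $s\to s_*<\infty$. Equation \eqref{eq:K} gives
$\eta\tilde K(\vr,\vr)\to s_*/\rho(\vr)$ at each point of $D$. Since
$\tilde K(\vr,\vr)\ge0$, dominated convergence proves (i), with
\begin{equation}
 \V_0\to\int_D\nu\,e^{-s_*/\rho}\ ,\qquad w\propto\nu\,e^{-s_*/\rho}\ .
 \label{eq:ws}
\end{equation}
Circle averaging is a contraction in $L^{p_0}$ and converges strongly to the
identity. By (A3), this proves (ii) with $K_\infty=K$. Finally,
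$2|\tilde K(\vr,\vr')|\le\tilde K(\vr,\vr)+\tilde K(\vr',\vr')$. Hence
$w_\xi w_\xi e^{2\eta|\tilde K|}\le\nu\nu/\V_0^2$, and (iii) follows from (A3).

The weights in \eqref{eq:Q} are thus $\kappa_j=2\pi/\lambda_j$, where
$\lambda_j$ are the nonzero eigenvalues of
\begin{equation}
 -\nabla\cdot(\rho\nabla\psi)=\lambda\,w\,\psi
 \label{eq:eig}
\end{equation}
with free boundary conditions. For $s_*=0$, this is the quadratic form of
Ref.~\cite{rath2010}, including its off-diagonal terms. For $s_*>0$, the
density in that form must be multiplied by $e^{-s_*/\rho}$. In a homogeneous gas
this factor is constant and cancels; in a trap it changes the distribution.

\subsection{Large clouds}

Let $s\to\infty$. In the central disk $r,r'\le b$ we have
$(\rho\rho')^{-1/2}=1+O(\ell^\alpha y^\alpha+\ell^\alpha y'^\alpha)$, and
$\ell^\alpha\log(1/\ell)\to0$. In Eq.~\eqref{eq:K}, the constant
$\log(1/\ell)+h(0,0)$ is removed when the average over $B$ is subtracted. It
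follows that $\tilde K$ converges for $\vy\ne\vy'$ to $-\log|\vy-\vy'|$, up to
terms $a(\vy)+a(\vy')$. This is (ii). The same expansion gives
\begin{equation}
 |\tilde K|\le C\big(1+y^\alpha+y'^\alpha+\big|\log|\vy-\vy'|\big|\big)
 \label{eq:central}
\end{equation}
throughout the central disk.

On the diagonal, for fixed $\vy$,
\begin{equation*}
 \eta\tilde K(\vy,\vy)=s+U(\vy)+\eta\log\ell+o(1)\ .
\end{equation*}
Thus $\V_0w_\xi/A\to e^{-U}$ pointwise. Equation \eqref{eq:bound} with $M=1$
supplies an integrable bound, which proves (i).

For (iii), note that
\begin{equation*}
 e^{-\eta\tilde K(\vy,\vy)-\eta\tilde K(\vy',\vy')+2\eta|\tilde K(\vy,\vy')|}
 =\max_\pm\big\langle e^{i[\tilde\phi(\vr)\pm\tilde\phi(\vr')]}\big\rangle .
\end{equation*}
Equation \eqref{eq:bound} with $M=2$ therefore gives
\begin{equation}
 w_\xi w_\xi\,e^{2\eta|\tilde K|}\le
 Ce^{-c(y^\alpha+y'^\alpha)/2}F(\vy-\vy')^2\ ,
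\end{equation}
where now $\gamma=O(\eta)\to0$. Choose $2<p<\min(p_0,3)$. If both points lie in
the central disk, their contribution to \eqref{eq:iii} is bounded because of
\eqref{eq:central}.

Otherwise, the exponential is at most $e^{-cb^\alpha s/2}$. By (A3) and
H\"older's inequality for the averages over $B$, the norm of $\tilde K$ in
$L^{p_0}(D\times D)$ is at most $C\ell^{-4/p_0}$. Since $\gamma\to0$, another use
of H\"older's inequality bounds $\iint F^2|\tilde K|^p$ by a fixed power of
$1/\ell$, which is a power of $s$. This contribution therefore vanishes, and
(iii) holds.

Equation \eqref{eq:Q} is thus valid with
\begin{equation}
 w=\frac{e^{-U}}{\int e^{-U}}\ ,\qquad K_\infty=-\log|\vy-\vy'|\ ,
 \label{eq:winf}
\end{equation}
and $\V_0/A\to\int e^{-U}$. Here $Q$ is the centered roughness of a free field
in the infinite plane, observed through a window $w$. Such window statistics
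were studied for one-dimensional signals in Ref.~\cite{anta2002}.

No relation between the rates of $\eta\to0$ and $s\to\infty$ was assumed. By a
diagonal argument, \eqref{eq:winf} is therefore both the limit $s_*\to\infty$ of
the crossover laws and the limit $\eta_*\to0$ of the laws of
$(1-W^2/Z_1)/2\eta_*$.

\section{Analytical results for harmonic traps}
\label{sec:harm}

Near the center of a harmonic trap,
$\ns\simeq\ns(0)(1-r_1^2/R_1^2-r_2^2/R_2^2)$. We choose $R=\sqrt{R_1R_2}$ and
let $a=R_2/R_1\le1$. Then $U=ay_1^2+y_2^2/a$, and the window is Gaussian.

\subsection{Mean visibility}

At fixed temperature, $Z_1$ is $\pi^2$ times the average of $|\vec\zeta|^{-2\eta}$
over a Gaussian vector $\vec\zeta$ with variances $1/a$ and $a$. The radial
integral gives a gamma function, and the angular one is Laplace's integral for
the Legendre function $P_{-\eta}$. Hence, asymptotically,
\begin{equation}
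 \langle\V^2\rangle\simeq[\pi\nu(0)]^2\,\frac{\Gamma(1-\eta)}{2^\eta}\,
 P_{-\eta}\Big(\frac{a+a^{-1}}2\Big)\frac{e^{-2s}}{s^{2-\eta}}\ .
 \label{eq:mean}
\end{equation}
The power law $e^{-2s}=(\xi/R)^{2\eta}$ of a homogeneous gas thus acquires a
factor $[\log(R/\xi)]^{\eta-2}$.

At low temperature the profile is of Thomas-Fermi form, with $\nu=2\rho/\pi$.
For every aspect ratio, Eq.~\eqref{eq:ws} gives
\begin{equation}
 \V\to2\int_0^1\d v\,v\,e^{-s/v}=2E_3(s)\ ,
 \label{eq:E3}
\end{equation}
where $E_3$ is an exponential integral. For large $s$ this is $2e^{-s}/s$, in
agreement with \eqref{eq:mean}.

Since $E_3$ is monotonic, the mean visibility fixes $s$ without knowledge of the
cutoff. For example, $s=1/2$ and $s=1$ correspond to $\V\simeq0.44$ and $0.22$.
Equations \eqref{eq:Q} and \eqref{eq:eig} then predict the distribution with
$\eta$ as the only remaining parameter, which sets its width.

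\subsection{Isotropic trap}

For $a=1$ and $s=\infty$ we have $w=e^{-y^2}/\pi$. Let $\partial$ and
$\bar\partial$ be the derivatives with respect to $y_1\pm iy_2$. The complex
Hermite functions
$e_{pq}=(-\partial)^p(-\bar\partial)^qw/\sqrt{p!\,q!\,w}$ form an orthonormal
basis, and $P$ removes $e_{00}$.

The Fourier transform of $\sqrt w\,e_{pq}$ has modulus
$(k/2)^{p+q}e^{-k^2/4}/\sqrt{p!\,q!}$ and angular momentum $l=p-q$, up to sign.
On neutral functions, $K_\infty$ acts as multiplication by $2\pi/k^2$. The
angular integral makes $\K$ diagonal in $l$, and the radial integral is
\begin{equation*}
 \int_0^\infty\frac{\d k}k\Big(\frac{k^2}4\Big)^me^{-k^2/2}
 =\frac{\Gamma(m)}{2^{m+1}}\ .
\end{equation*}
After absorbing signs into the basis, the blocks for $\pm l$, $l\ge0$, are the
weighted Hankel matrices
\begin{equation}
 \K^{(l)}_{jk}=\frac{\Gamma(j+k+l)}
 {2^{j+k+l+1}\sqrt{j!\,(j+l)!\,k!\,(k+l)!}}\ .
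 \label{eq:hankel}
\end{equation}
The indices obey $j,k\ge0$ for $l\ge1$, and $j,k\ge1$ for $l=0$. The
characteristic function is
\begin{equation}
 \langle e^{i\sigma Q}\rangle=\prod_{l=-\infty}^\infty
 {\det}_2\big(1-2i\sigma\K^{(|l|)}\big)^{-1/2}\ ,
\end{equation}
where ${\det}_2(1-T)=\prod_j(1-\tau_j)e^{\tau_j}$ for an operator $T$ with
eigenvalues $\tau_j$.

To find the variance, we sum the squared matrix elements at fixed
$m=j+k+|l|$. The binomial theorem gives $1/4m^2$ if $e_{00}$ is included, and
its row and column each account for a fraction $4^{-m}$ of this. Therefore
\begin{equation}
 \Var Q=\sum_{m=1}^\infty\frac{1-2\cdot4^{-m}}{2m^2}
 =\frac{\pi^2}{12}-\Li_2\Big(\frac14\Big)\simeq0.555\ .
 \label{eq:variso}
\end{equation}
Our $u$ has the same normalization as that of Ref.~\cite{rath2010}, where the
value $2.813$ was found for $s=0$. Applied to a very large cloud, that value
would underestimate $\eta$ from the observed width by a factor of about $2.25$.

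\subsection{Anisotropic trap}

The variance at $s=\infty$ can be found for every $a$. If $\vy,\vy',\vy''$ are
independent with density $w$, then
\begin{multline}
 \Tr\K^2=\Var\log|\vy-\vy'|\\
 -2\Cov\big(\log|\vy-\vy'|,\log|\vy-\vy''|\big)\ .
\end{multline}
Up to a constant, $\log|\vec\zeta|$ is the average of
$\log|\vec\zeta\cdot\vec e_\theta|$ over unit vectors $\vec e_\theta$. This
reduces the problem to pairs of scalar normal variables.

For a standard normal variable $g$, the Hermite coefficients of the logarithm
are $\langle\mathrm{He}_{2n}(g)\log|g|\rangle=(-2)^{n-1}(n-1)!$. Two such
variables with correlation $x$ therefore satisfy
\begin{equation*}
 \Cov(\log|g|,\log|g'|)=\sum_{n\ge1}\frac{4^{n-1}(n-1)!^2}{(2n)!}x^{2n}
 =\frac{\arcsin^2x}2 .
\end{equation*}
Define $\vartheta$ by $\tan\vartheta=a\tan\theta$. Two projections of
$\vy-\vy'$ have correlation $\pm\cos(\vartheta-\vartheta')$. A projection of
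$\vy-\vy'$ and one of $\vy-\vy''$ have half this correlation. For uniform
$\theta$, the variable $\tan\vartheta$ has a Cauchy distribution, so that
$\langle e^{2ik\vartheta}\rangle=\epsilon^{|k|}$ with $\epsilon=(1-a)/(1+a)$.
The difference $t=\vartheta-\vartheta'$ is thus distributed according to a
Poisson kernel, and
\begin{multline}
 \Var Q=\int_0^\pi\frac{\d t}\pi\,
 \frac{1-\epsilon^4}{1-2\epsilon^2\cos2t+\epsilon^4}\\
 \times\Big[\arcsin^2(\cos t)-2\arcsin^2\Big(\frac{\cos t}2\Big)\Big]\ .
 \label{eq:varaniso}
\end{multline}
For $\epsilon=0$ this reproduces \eqref{eq:variso}, which provides an
independent check.

The bracket is a power series in $\cos^2t$ with positive coefficients, so its
Fourier coefficients are positive. The variance therefore increases strictly
with the anisotropy. For $a\to0$ it tends to
\begin{equation}
 \Var Q\to\frac{\pi^2}4-\frac{\pi^2}{18}=\frac{7\pi^2}{36}\simeq1.919\ .
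\end{equation}
The limit $s\to\infty$ is taken first here. The result differs qualitatively
from that for an elongated homogeneous rectangle \cite{rath2010}, whose variance
in the same normalization diverges like $a^{-2}$.

\section{Conclusion}

We have found the distribution of the interference contrast of trapped 2d Bose
gases in every thermodynamic limit of the hydrodynamic phase model. At fixed
temperature, it is determined by the central exponent and the shape of the
stiffness maximum. It is not self-averaging, and it yields the statistics of the
condensate number through Eq.~\eqref{eq:N0}. The previously known distribution
for a harmonic trap is the endpoint $s=0$ of a family of low temperature laws.

The approach to the large-cloud limit is only logarithmic in $R/\xi$. For clouds
of present size, where $s$ is at most of order one, the relevant low temperature
prediction is the crossover law \eqref{eq:ws}. At fixed $\eta$, the moments
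beyond $\langle\V^2\rangle$ are given as integrals that we have not evaluated in
closed form.

As in Ref.~\cite{rath2010}, bound vortex pairs enter only through $\ns$. For
homogeneous XY and Villain models at low temperature, a recent preprint derives
the Gaussian description from the lattice model \cite{open2026}. We have not
done so for a trap, nor included the marginal corrections at the BKT point
itself. Both problems remain open here.

\appendix

\section{Short-distance form of the covariance}
\label{app:green}

Let $S$ be a disk whose closure lies in $D$. With respect to the energy in
\eqref{eq:var}, every function splits orthogonally into one that vanishes
outside $S$ and one that solves $\nabla\cdot\rho\nabla f=0$ in $S$. Accordingly,
$X$ is a sum of two independent fields. By interior elliptic estimates, the
value $f(\vr)$ of a solution, measured from the chosen disk average, is a
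bounded functional of $f$ that depends continuously on $\vr\in S$. The second
field thus has a continuous covariance.

The first field has covariance $2\pi G$, where $G$ is the Dirichlet Green
function of $-\nabla\cdot\rho\nabla$ on $S$. We use
\begin{equation}
 -\nabla\cdot\rho\nabla=\sqrt\rho\,(-\Delta+v)\sqrt\rho\ ,\qquad
 v=\frac{\Delta\sqrt\rho}{\sqrt\rho}\ .
\end{equation}
The potential $v$ is bounded on $S$. The Dirichlet inverse
$g=(-\Delta+v)^{-1}=\sqrt\rho\,G\sqrt\rho$ is bounded on $L^2(S)$ by the
Poincar\'e inequality. With $g_0=(-\Delta)^{-1}$, the resolvent identity reads
\begin{equation}
 g=g_0-g_0(v-vgv)g_0\ .
\end{equation}
The map $\vr\mapsto g_0(\vr,\cdot)$ is continuous into $L^2(S)$, so the last term
has a continuous kernel. Moreover, $2\pi g_0+\log|\vr-\vr'|$ is smooth in
$S\times S$. Subtracting the disk average from the first field adds only
integrals of $G$ against a bounded function, which are continuous. This proves
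Eq.~\eqref{eq:K}.

\section{Integrability at the edge of the cloud}
\label{app:edge}

We prove (A3) for all $p_0<3$ when $D$ is the unit disk and
$\rho\ge c'(1-r^2)$ with $c'>0$. Only a lower bound on the energy is used.
Elliptical clouds therefore follow by a linear change of coordinates.

The operator $H=-\nabla\cdot(1-r^2)\nabla$ has a complete set of polynomial
eigenfunctions $\psi_{nl}$ in $L^2(D)$, with $l=-n,-n+2,\dots,n$ and eigenvalues
\cite{rath2010,boet2016}
\begin{equation}
 \lambda_{nl}=(n+1+l)(n+1-l)-1\ge2n\ .
\end{equation}
Counting pairs of integers with bounded product shows that
$O(\Lambda\log\Lambda)$ eigenvalues lie below $\Lambda$. The $\psi_{nl}$ are
Zernike polynomials, whose radial parts are largest in modulus at $r=1$
(Theorem 7.2 of Ref.~\cite{szeg1975}). After normalization,
$|\psi_{nl}|^2\le2(n+1)/\pi$.

Fix the constant in $X$ by $\int_DX=0$. Equation \eqref{eq:var} gives
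$0\le K\le CH^{-1}$ on the complement of the constants. Hence
$K=H^{-1/2}TH^{-1/2}$ with a bounded operator $T$.

Let $\Pi_j$, $j\ge1$, project onto the modes with $2^j\le\lambda<2^{j+1}$. The
preceding estimates give
\begin{gather*}
 \|H^{-1/2}\Pi_j\|_{\text{HS}}^2\le Cj\ ,\qquad
 \|H^{-1/2}\Pi_j\|^2\le2^{-j}\ ,\\
 \sup_{\vr}\sum_{2^j\le\lambda_{nl}<2^{j+1}}
 \frac{|\psi_{nl}(\vr)|^2}{\lambda_{nl}}\le Cj2^j\ .
\end{gather*}
For $j\le k$, the kernel of $\Pi_jK\Pi_k$ thus has $L^2$ norm at most
$C\sqrt k\,2^{-k/2}$ and supremum at most $Ck2^k$. Interpolation yields
\begin{equation}
 \|\Pi_jK\Pi_k\|_{L^{p_0}}\le Ck\,2^{k(1-3/p_0)}\ .
\end{equation}
This is summable over $j\le k$ for $2<p_0<3$, and the terms with $j>k$ follow by
symmetry. Fixing the constant by a disk average instead adds only functions of
one variable that lie in $L^{p_0}$. This proves (A3).

\end{document}
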